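\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\Wle}{W_{\leq}}
\newcommand{\Wge}{W_{\geq}}
\newcommand{\Weq}{W_{=}}
\DeclareMathOperator{\Spa}{Spa}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarkn}{Remark}

\begin{document}

\title{A short proof that stable uniformity implies sheafiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buzzard--Verberkmoes and Mihara
that the structure presheaf of a stably uniform Tate affinoid ring is a
sheaf of complete topological rings. A subdivision argument, applied
directly to an arbitrary open cover, replaces the usual reduction through
standard rational covers and \v{C}ech comparison theorems.
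\end{abstract}

\maketitle

\section{Introduction}

Let $(R,R^+)$ be a Tate affinoid ring and let $X=\Spa(R,R^+)$. Huber's
structure presheaf $\OX$ need not be a sheaf. Buzzard and Verberkmoes
(Theorem~7 of~\cite{bv}) and, independently, Mihara~\cite{mihara} showed
that it is one provided that, on each rational subset of~$X$, the
power-bounded functions form a bounded set. The criterion needs no
Noetherian hypothesis, and it applies in particular to perfectoid rings.
Another treatment is in Theorem~2.8.10 of Kedlaya--Liu~\cite{kl}, and
Kedlaya's lectures~\cite{aws} give a streamlined one which also covers
analytic Huber rings.

The proofs known to us follow the plan of Tate's acyclicity theorem
(see~\cite{huebner} for a recent account). An open cover is first refined
to a standard rational cover, using Lemma~2.6
of~\cite{huber:generalization}. Further refinement lemmas lead to Laurent
covers, or in~\cite{aws} to composites of binary covers. Comparison results
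for refinements and composites then carry a computation for two-element
covers back to the original cover. Lastly, one needs a separate argument
that the resulting sheaf of rings is a sheaf of \emph{topological} rings.
In~\cite{bv} this rests on an estimate for standard rational covers with
any number of members (Lemma~3 there); one can also use the open mapping
theorem.

In this paper we keep only the computation for two-element covers. It shows
that if glueing fails on a rational subset~$W$, and $t$ is a function
on~$W$, then glueing fails on one of the three subsets $|t|\leq1$,
$|t|\geq1$, $|t|=1$. We can therefore follow a single shrinking subset on
which glueing fails, and never change the cover. After finitely many cuts,
the traces on this subset of finitely many neighbourhoods which cover it
become totally ordered by inclusion. It then lies in one member of the
cover, where glueing cannot fail. We glue continuous maps rather than
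individual sections, so the topological assertion is proved at the same
time.

The proof thus uses no standard rational covers, no \v{C}ech cohomology, no
norms, no theory of strict morphisms and no open mapping theorem. It quotes
only the basic properties of rational subsets recalled in the next section.
Note that we work with Tate rings, in exactly the generality of~\cite{bv},
and do not treat the extension to analytic rings in~\cite{aws}.

\section{Definitions}

A \emph{Tate ring} is a topological ring $R$ having a subring $R_0$ and an
element $\varpi\in R_0\cap R^\times$ such that the $\varpi^nR_0$
($n\geq0$) form a basis of open neighbourhoods of~$0$. Such an $R_0$ is a
\emph{ring of definition}. A subset of $R$ is \emph{bounded} if it lies in
some $\varpi^{-n}R_0$. The elements whose powers form a bounded set make up
a subring $R^\circ\supseteq R_0$, and $R$ is \emph{uniform} if $R^\circ$ is
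bounded. In that case $R^\circ$ is itself a ring of definition.

A \emph{Tate affinoid ring} is a pair $(R,R^+)$, with $R$ a Tate ring (not
necessarily complete) and $R^+\subseteq R^\circ$ an open subring which is
integrally closed in~$R$. We fix such a pair, and also~$\varpi$. The points
$x$ of $X=\Spa(R,R^+)$ are the classes of continuous valuations
$f\mapsto|f(x)|$ on $R$ which are at most $1$ on~$R^+$. Continuity gives
$|\varpi(x)|<1$. A \emph{rational subset} is a set
$$X(F/g)=\{x\in X\,:\,|f(x)|\leq|g(x)|\neq0\text{ for all }f\in F\},$$
where $g\in R$ and $F\subseteq R$ is a finite set generating the unit
ideal. We use the following facts from the construction of $X$ and~$\OX$.
For the first see Theorem~3.5 of~\cite{huber:valuations}, and for the
others see \S1 of~\cite{huber:generalization}, especially Lemma~1.5.

\begin{enumerate}[(H1)]
\item The rational subsets are quasi-compact, are closed under finite
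intersections, and form a basis of the topology of~$X$.
\item The ring $\OX(X(F/g))$ is the completion of the Tate ring $R[1/g]$
whose ring of definition is generated by the image of $R_0$ and the $f/g$
with $f\in F$. Any choice of $R_0$ may be used. For an arbitrary open
set~$U$ we have $\OX(U)=\varprojlim_W\OX(W)$ as topological rings, where
$W$ runs over the rational subsets contained in~$U$.
\item If $W$ is rational, then the natural map
$\Spa(\OX(W),\OX^+(W))\to X$ is a homeomorphism onto~$W$. It identifies the
rational subsets of the source with the rational subsets of $X$ contained
in~$W$, and it identifies the two structure presheaves.
\end{enumerate}

Given a rational subset $W$ and $t\in\OX(W)$, we call
$$\Wle=\{x\in W:|t(x)|\leq1\},\qquad \Wge=\{x\in W:|t(x)|\geq1\},\qquad
\Weq=\Wle\cap\Wge$$
the three \emph{pieces} of $W$ cut by~$t$. By (H3) they are the rational
subsets $W(\{1,t\}/1)$, $W(\{1\}/t)$ and $W(\{1,t^2\}/t)$. By (H2), $t$ is
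a unit on the last two.

If $s:E\to\OX(U)$ is a map and $V\subseteq U$ is open, we write $s|_V$ for
the composite of $s$ with restriction to~$V$. The presheaf $\OX$ is a
\emph{sheaf of complete topological rings} if the following holds for every
open cover $U=\bigcup_iU_i$ of an open set and every complete topological
ring~$E$: given continuous homomorphisms $s_i:E\to\OX(U_i)$ which agree on
the $U_i\cap U_j$, there is a unique continuous homomorphism $s:E\to\OX(U)$
with $s|_{U_i}=s_i$ for all~$i$. Equivalently, $\OX(U)$ maps
homeomorphically onto the ring of compatible families in
$\prod_i\OX(U_i)$. This is what it means for $X$ to be an adic space.

\section{The sheaf property for a stably uniform affinoid}

We begin with the cover $W=\Wle\cup\Wge$. The two results about it are due
to Buzzard and Verberkmoes: the lemma is the two-element case of their
Lemma~3, and the corollary is a topological form of their Corollary~4. We
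prove the lemma by the textbook argument that $S[u]\cap S[u^{-1}]$ is
integral over~$S$.

\begin{lemma}\label{bounded}
Let $A$ be a uniform Tate ring, let $t\in A$, and let $\phi:A\to A[1/t]$ be
the localization map. If $a\in A^\circ[t]$ and
$\phi(a)\in\phi(A^\circ)[1/t]$, then $a\in A^\circ$.
\end{lemma}

\begin{proof}
Put $M_d=A^\circ+A^\circ t+\dots+A^\circ t^d$; this set is bounded because
$A^\circ$ is. For $d$ large we have both $a\in M_d$ and $t^da\in M_d$. (For
the latter, clear denominators and recall that each element of $\ker\phi$
is killed by a power of~$t$.) Using the first relation for $0\leq j\leq d$
and the second for $d\leq j\leq2d$, we get $t^ja\in M_{2d}$ for all
$0\leq j\leq 2d$. So $aM_{2d}\subseteq M_{2d}$. As $1\in M_{2d}$, every
power of $a$ lies in~$M_{2d}$.
\end{proof}

\begin{corollary}\label{two}
Let $W$ be a rational subset with $\OX(W)$ uniform, and cut $W$ by any
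$t\in\OX(W)$. Then restriction gives an isomorphism of topological rings
$$\OX(W)\cong\OX(\Wle)\times_{\OX(\Weq)}\OX(\Wge).$$
\end{corollary}

\begin{proof}
Write $A=\OX(W)$ and $\phi:A\to B=A[1/t]$. For $n\geq0$ put
$P_n=\varpi^nA^\circ[t]\subseteq A$ and
$Q_n=\varpi^n\phi(A^\circ)[1/t]\subseteq B$. Then
$$P_n\cap\phi^{-1}(Q_n)=\varpi^nA^\circ\qquad\text{and}\qquad
\phi(P_n)+Q_n=\varpi^n\phi(A^\circ)[t,1/t],$$
the first by Lemma~\ref{bounded} and the second by separating the
non-negative and negative powers of~$t$. Consider the sequence of discrete
groups
\begin{equation}
0\to A/\varpi^nA^\circ\to A/P_n\oplus B/Q_n\to B/(\phi(P_n)+Q_n)\to0,
\tag{$*$}
\end{equation}
with maps $a\mapsto(a,\phi(a))$ and $(a,b)\mapsto\phi(a)-b$. It is exact on
the left by the first equality, and plainly on the right. It is exact in
the middle because, if $\phi(a)-b=\phi(p)+q$ with $p\in P_n$ and
$q\in Q_n$, then $a-p$ maps to the class of $(a,b)$.

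Thus the first of the four groups in $(*)$ is the fibre product of the next
two over the last. Since $A$ is complete with ring of definition $A^\circ$,
(H2) and (H3) show that their inverse limits over $n$, as topological
groups, are $\OX(W)$, $\OX(\Wle)$, $\OX(\Wge)$ and $\OX(\Weq)$, with the
restriction maps between them. Inverse limits commute with fibre products,
and the result follows.
\end{proof}

The pair $(R,R^+)$ is \emph{stably uniform} if $\OX(W)$ is uniform for
every rational subset $W$ of~$X$.

\begin{theorem}[Buzzard--Verberkmoes, Mihara]\label{main}
If the Tate affinoid ring $(R,R^+)$ is stably uniform, then $\OX$ is a
sheaf of complete topological rings, so that $X=\Spa(R,R^+)$ is an adic
space.
\end{theorem}

The next lemma is all that we need to know about general covers, and it
holds without any uniformity hypothesis. Its closest relative is the
reduction principle for properties of rational coverings in \S2.4
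of~\cite{kl}. Cutting to make functions invertible, and cutting by
quotients of units to order them, are classical devices from the proof of
Tate's theorem (Lemmas~8.2.2/3 and~8.2.2/4 of~\cite{bgr}). There they are
applied to the generators of a standard rational cover. Here they are used
to order arbitrary rational subsets by inclusion, so that no standard cover
has to be constructed.

\begin{lemma}\label{shrink}
Let $U$ be the union of a non-empty family of open sets $U_i\subseteq X$.
Suppose that each rational subset $W\subseteq U$ is labelled either good or
bad, in such a way that
\begin{enumerate}[(i)]
\item $W$ is good if it is contained in some $U_i$;
\item $W$ is good if, for some $t\in\OX(W)$, the pieces $\Wle$, $\Wge$ and
$\Weq$ are all good.
\end{enumerate}
Then every rational subset $W\subseteq U$ is good.
\end{lemma}

\begin{proof}
Suppose that $W$ is bad; note that bad sets are non-empty, by~(i). Each
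$x\in W$ has a rational neighbourhood $X(F/g)$ contained in some~$U_i$. By
continuity $|\varpi^n(x)|\leq|g(x)|$ for some~$n$. Dividing $F$ and $g$ by
$\varpi^n$, we may assume that $|g(x)|\geq1$, and we may then shrink the
neighbourhood by adjoining $1$ to~$F$. By quasi-compactness, $W$ is covered
by finitely many sets $V_j=X(F_j/g_j)$ with $1\in F_j$, each contained in
some~$U_i$.

Say that $t\in\OX(W)$ is \emph{decided} if either $|t|\leq1$
throughout~$W$, or $t$ is a unit and $|t|\geq1$ throughout~$W$. By (ii), one
of the three pieces cut by $t$ is bad, and replacing $W$ by that piece
decides~$t$. A decided function stays decided when $W$ shrinks. Hence we
can decide any finite set of functions while keeping $W$ bad. We do this
three times.

First decide the functions $g_j/\varpi$. If $|g_j/\varpi|\leq1$ on $W$ then
$W$ misses $V_j$, since $|g_j|\geq1$ there, and we discard this~$j$. The
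remaining $g_j$ are units on~$W$.

Next decide the functions $f/g_j$ with $f\in F_j$. The set $W\cap V_j$ is
defined in $W$ by the conditions $|f/g_j|\leq1$, and we discard those
conditions which hold throughout~$W$. The remaining ones have the form
$|t|\leq1$, with $t$ in a finite set $T$ of units.

Finally decide the functions $t/t'$ with $t,t'\in T$. For each such pair,
one of $|t|\leq|t'|$ and $|t'|\leq|t|$ now holds throughout~$W$. So the
sets $\{x\in W:|t(x)|\leq1\}$ for $t\in T$, together with $W$ itself, form
a finite chain under inclusion. Each $W\cap V_j$ is an intersection of
members of this chain, and hence is a member. These sets cover $W$, so the
largest of them equals~$W$. Thus $W$ lies in some $V_j$, hence in
some~$U_i$, contradicting~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U=\bigcup_iU_i$ be an open cover, and let $s_i:E\to\OX(U_i)$ be
continuous homomorphisms agreeing on overlaps. As $\OX(\emptyset)=0$, we may
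assume that the cover has at least one member. Call a rational subset $V$
\emph{small} if it lies in some~$U_i$, and then put $s_V=s_i|_V$, which
does not depend on~$i$. By a \emph{solution} on an open set $W\subseteq U$
we mean a continuous homomorphism $E\to\OX(W)$ which restricts to $s_V$ on
every small $V\subseteq W$. Restrictions of solutions are solutions. By
(H2), a continuous homomorphism $E\to\OX(U)$ restricts to all the $s_i$ if
and only if it is a solution. So we must show that $U$ carries exactly one
solution.

Call a rational subset $W\subseteq U$ good if it carries exactly one
solution. Small sets are good, which is condition~(i) of
Lemma~\ref{shrink}. For~(ii), suppose that the three pieces of $W$ cut by
$t$ are good. The solutions on $\Wle$ and $\Wge$ agree on $\Weq$, by
uniqueness there. By Corollary~\ref{two} they are the restrictions of a
unique continuous homomorphism $s:E\to\OX(W)$, which is therefore the only
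possible solution on~$W$. If $V\subseteq W$ is small, then $s|_V$ and $s_V$
agree on the small sets $V\cap\Wle$ and $V\cap\Wge$. They are thus equal,
by Corollary~\ref{two} for $V$ and~$t|_V$. So $s$ is a solution, and $W$ is
good.

By Lemma~\ref{shrink}, every rational $W\subseteq U$ carries exactly one
solution. Uniqueness makes these solutions compatible with restriction.
Since $\OX(U)=\varprojlim_W\OX(W)$, they define a solution on~$U$, and it is
the only one.
\end{proof}

\begin{remarkn}
The proof in~\cite{bv} shows along the way that every cover
$U=\bigcup_iU_i$ of a rational subset by rational subsets is $\OX$-acyclic.
We did not need this, but it also follows from Lemma~\ref{shrink}. Call a
rational subset $W\subseteq U$ good if the augmented \v{C}ech complex
$C(W)$ of the cover $(W\cap U_i)_i$ of $W$ is exact. Condition~(i) holds
because a cover of $W$ having $W$ as a member has a contractible augmented
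complex. The sequences $(*)$ remain exact in the limit, because the
transition maps between the groups $A/\varpi^nA^\circ$ are surjective.
Applying this to $W$ and to each $W\cap U_{i_0}\cap\dots\cap U_{i_q}$ gives
an exact sequence of complexes
$$0\to C(W)\to C(\Wle)\oplus C(\Wge)\to C(\Weq)\to0,$$
and its long exact sequence gives condition~(ii).
\end{remarkn}

\begin{thebibliography}{BGR84}

\bibitem[BGR84]{bgr}
S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis},
Grundlehren Math. Wiss., vol.~261, Springer, 1984.

\bibitem[BV18]{bv}
K.~Buzzard and A.~Verberkmoes, \emph{Stably uniform affinoids are sheafy},
J. Reine Angew. Math. \textbf{740} (2018), 25--39; arXiv:1404.7020.

\bibitem[Hub93]{huber:valuations}
R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993),
455--477.

\bibitem[Hub94]{huber:generalization}
R.~Huber, \emph{A generalization of formal schemes and rigid analytic
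varieties}, Math. Z. \textbf{217} (1994), 513--551.

\bibitem[H\"ub24]{huebner}
K.~H\"ubner, \emph{Adic spaces}, arXiv:2405.06435.

\bibitem[Ked19]{aws}
K.~S. Kedlaya, \emph{Sheaves, stacks, and shtukas}, in: Perfectoid spaces:
lectures from the 2017 Arizona Winter School, Math. Surveys Monogr.,
vol.~242, Amer. Math. Soc., 2019.

\bibitem[KL15]{kl}
K.~S. Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory:
foundations}, Ast\'erisque \textbf{371} (2015); arXiv:1301.0792.

\bibitem[Mih16]{mihara}
T.~Mihara, \emph{On Tate's acyclicity and uniformity of Berkovich spectra
and adic spectra}, Israel J. Math. \textbf{216} (2016), 61--105;
arXiv:1403.7856.

\end{thebibliography}

\end{document}
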